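\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{result}[theorem]{Result}
\newenvironment{proof}{\noindent{\bf Proof}\hspace{0.5em}}{\hfill$\square$\par\medskip}
\newcommand{\F}{\mathbb F}
\newcommand{\PG}{{\rm PG}}
\newcommand{\C}{\mathcal C}
\renewcommand{\O}{\mathcal O}
\newcommand{\K}{\mathcal K}

\begin{document}

\title{A characterisation of ovoidal Laguerre planes\\ and of ovals in the Bose representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent Keywords: Laguerre planes, Bose representation, regular spreads, pseudo-ovals, MDS codes, special sets.\\
AMS code: 51E20, 51B15

\begin{abstract}
We prove that a Laguerre plane of even order is ovoidal whenever the derived planes at the points of three generators are Desarguesian. This is the last case needed to show that a finite inversive, Laguerre or Minkowski plane arises from plane sections in $\PG(3,s)$ exactly when it is locally Desarguesian. It follows, for all $n$ and all even $q$, that a pseudo-oval of $\PG(3n-1,q)$ is the Bose representation of an oval if and only if three of its induced spreads are regular. For odd $q$, we prove that a pseudo-oval of $\PG(5,q)$ is the Bose representation of a conic if and only if it lies on a quadric. This answers a question of Thas and classifies the special sets of Shult.
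\end{abstract}

\section{Introduction}

The Bose representation replaces each point of $\PG(2,q^n)$ by an $(n-1)$-space of a regular spread of $\PG(3n-1,q)$. Barwick, Jackson and Wild \cite{BJW} use it to recognise the $\F_q$-conics of $\PG(2,q^3)$ by their position relative to a given regular spread. Here we study the recognition problem for conics and ovals when the spread is not given, so that the field itself has to be recovered from the geometry.

A \emph{pseudo-oval} is a set of $q^n+1$ subspaces of $\PG(3n-1,q)$ of dimension $n-1$, any three of which span the space. It is \emph{elementary} if it is the Bose representation of an oval of $\PG(2,q^n)$, and a \emph{pseudo-conic} if that oval is a conic. Projection from any one element gives a spread of $\PG(2n-1,q)$, called an \emph{induced spread}.

Pseudo-ovals are the $\F_q$-linear examples of \emph{Laguerre planes}, that is, of arbitrary MDS codes with $s^3$ words of length $s+1$ over an alphabet of size $s$. A Laguerre plane has a \emph{derived} affine plane at each point. It is \emph{ovoidal} if it consists of the plane sections of a cone over an oval in $\PG(3,s)$, and then all its derived planes are Desarguesian. In odd order the converse has long been known, in a strong form.

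\begin{result}\label{odd}
{\rm\cite{CK,CTW}} A Laguerre plane of odd order with a Desarguesian derived plane is ovoidal. A pseudo-oval of $\PG(3n-1,q)$, $q$ odd, with a regular induced spread is a pseudo-conic.
\end{result}

This rests on Segre's theorem that ovals are conics, which fails in even order. The closest earlier result in even order is due to Rottey and Van de Voorde.

\begin{result}\label{RV}
{\rm\cite{RV}} Let $q>2$ be even and let $n$ be prime. A pseudo-oval of $\PG(3n-1,q)$ all of whose induced spreads are regular is elementary.
\end{result}

Thas \cite{Thas19} gave another proof under the same restrictions on $n$ and $q$. For $n\in\{2,3\}$, Adriaensen and Ball \cite{AB} showed that a sufficiently long additive MDS code of dimension three with three linear projections is linear. All of these results assume a vector space structure from the outset. Our main result makes no such assumption, and holds in every even order.

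\begin{theorem}\label{main}
A Laguerre plane of even order is ovoidal if and only if it has three generators such that the derived plane at each of their points is Desarguesian.
\end{theorem}

For pseudo-ovals we obtain Result~\ref{RV} with no restriction on $n$ or on the even prime power $q$, and with three spreads in place of $q^n+1$.

\begin{theorem}\label{pseudo}
Let $q$ be even and $n\geq1$. A pseudo-oval of $\PG(3n-1,q)$ is elementary if and only if the spreads induced by three of its elements are regular.
\end{theorem}

There are three kinds of circle plane: inversive, Laguerre and Minkowski. Of the six cases given by the kind and the parity of the order, five of the following statement are classical. Theorem~\ref{main} is the sixth.

\begin{corollary}\label{benz}
A finite inversive, Laguerre or Minkowski plane of order $s$ is the geometry of plane sections of, respectively, an ovoid, an oval cone or a hyperbolic quadric of $\PG(3,s)$ if and only if all its derived planes are Desarguesian.
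\end{corollary}

We also treat a recognition problem in odd order in which no spread is assumed to be regular. Thas \cite{Thas11} asked whether every pseudo-oval on the elliptic quadric $Q^-(5,q)$ is a pseudo-conic. Dually, the problem is to classify the \emph{special sets} of the Hermitian surface $H(3,q^2)$ introduced by Shult \cite{Shult}. Characterisations under further hypotheses appear in \cite{BMS,CKM}.

\begin{theorem}\label{quadric}
Let $q$ be odd. A pseudo-oval of $\PG(5,q)$ is a pseudo-conic if and only if its lines lie on a quadric.
\end{theorem}

The proof of Theorem~\ref{main} compares the projectivities of three derived planes, in the tradition of von Staudt. The key observation is that their three groups of dilatations form a triple factorisation of a single group, which is then nilpotent by a theorem of Kegel. The proof of Theorem~\ref{quadric} adapts the product argument of Segre's lemma of tangents \cite{Segre} to the lines of a Hermitian surface.

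Section~\ref{prelim} contains definitions, the results we quote, and a summary of notation. In Section~\ref{derived} we add a generator to a Laguerre plane of even order and coordinatise the derived planes. Section~\ref{compare} shows that these coordinates are compatible. Section~\ref{char} assembles them and proves Theorems~\ref{main} and \ref{pseudo} and Corollary~\ref{benz}. Theorem~\ref{quadric} is proved in Section~\ref{quad}. Section~\ref{concl} describes what remains open.

\section{Preliminaries}\label{prelim}

\subsection{Laguerre planes as codes}

\begin{definition}
Let $\Omega_j$, $j\in J$, be $N\geq3$ disjoint sets of size $s\geq 2$. An \emph{$(N,s)$-code} is a subset $\C$ of $\prod_{j\in J}\Omega_j$ such that the projection $\C\to\Omega_i\times\Omega_j\times\Omega_k$ is a bijection for all distinct $i,j,k$.
\end{definition}

We call the sets $\Omega_j$ \emph{generators}, their elements \emph{points}, and the words of $\C$ \emph{circles}. A circle $c$ is identified with its set of points $c_j$. Thus three points on distinct generators lie on exactly one circle. Two circles \emph{touch} if they have exactly one common point. The code is \emph{linear} if each generator can be labelled by $\F_s$ so that $\C$ becomes a subspace of $\F_s^J$.

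A \emph{Laguerre plane of order $s$} is an $(s+1,s)$-code. It is ovoidal precisely when it is linear, the columns of a generator matrix being the points of the oval. The \emph{derived plane} at a point $P\in\Omega_i$ is the following affine plane of order $s$. Its points are the points outside $\Omega_i$. Its lines are the other generators and the circles through $P$, with $P$ removed. Two circles through $P$ give parallel lines exactly when they are equal or touch.

\subsection{Pseudo-ovals}

Put $s=q^n$ and $V=\F_q^{3n}$. We regard the elements $E_j$ of a pseudo-oval $\O$ as $n$-dimensional subspaces of $V$. Then $\O$ is elementary exactly when the scalar multiplication on $V$ extends to $\F_s$ in such a way that each $E_j$ is an $\F_s$-subspace. Likewise, we call a spread of $\F_q^{2n}$ \emph{regular} if it consists of the one-dimensional subspaces for some such extension of scalars.

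\begin{result}\label{tangent}
{\rm\cite{Thas71}, \cite[\S8.7]{PT}} For each $i$ there is a unique $2n$-dimensional subspace $T_i\supset E_i$ meeting every other element of $\O$ trivially. The images of the other elements in $V/E_i$, together with $T_i/E_i$, form a spread.
\begin{enumerate}
\item If $q$ is even, there is an $n$-dimensional subspace $E_\infty$ with $T_i=E_i+E_\infty$ for all $i$, and any three members of $\O\cup\{E_\infty\}$ span $V$.
\item If $q$ is odd, no point lies in more than two of the subspaces $T_i$.
\end{enumerate}
\end{result}

The spread in Result~\ref{tangent} is the spread \emph{induced} by $E_i$.

\subsection{Groups and primes}

\begin{result}\label{kegel}
{\rm\cite{Kegel}} If a finite group $G$ has nilpotent subgroups $A,B,C$ with $G=AB=BC=CA$, then $G$ is nilpotent.
\end{result}

\begin{result}\label{zsig}
{\rm\cite{Zs}} If $h\geq2$ and $h\neq6$, then some prime divides $2^h-1$ and divides no $2^e-1$ with $1\leq e<h$.
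\end{result}

For $s=2^h\geq4$, let $\rho$ be the product of the distinct primes dividing $s-1$. Then $\rho$ is odd, $\rho>1$, and
\begin{equation}\label{rho}
\rho \text{ does not divide } 2^e-1\ \text{ for } 1\leq e<h.
\end{equation}
For $h\neq6$ this follows from Result~\ref{zsig}. For $h=6$ we have $\rho=21$, which divides none of $1,3,7,15,31$.

\subsection{Notation summary}

The following notation is used for $(s+2,s)$-codes in Sections~\ref{derived}--\ref{char}.
\begin{itemize}
\item $\Omega_1,\Omega_2,\Omega_3$ are three distinguished generators, and $J'=J\setminus\{1,2,3\}$. Note that $|J'|=s-1$.
\item $\Pi_P$ is the projective plane at the point $P$, and $\varphi^P$ is a chart at $P$.
\item $[PR]_{jk}:\Omega_j\to\Omega_k$ is the bijection given by the circles through $P$ and $R$.
\item $A_j(P)$ is the affine group of $\Omega_j$ in the chart $\varphi^P$, and $D_P(o)$ is its stabiliser of the point $o\in\Omega_j$.
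\end{itemize}

\section{Derived planes in even order}\label{derived}

\subsection{Adding a generator}

The first lemma is known, see \cite{MS}. We include a proof because we need the description of the new generator.

\begin{lemma}\label{extend}
In a Laguerre plane of even order $s$, the relation ``equal or touching'' is an equivalence relation with $s$ classes. Appending to each circle its class gives an $(s+2,s)$-code.
\end{lemma}

\begin{proof}
Let $c$ be a circle and let $P\in\Omega_i$ be a point not on $c$. Work in the projective completion of the derived plane at $P$. The $s$ points of $c$ outside $\Omega_i$, together with the infinite point of the generators, form an oval, and the line at infinity is one of its tangents. The other $s$ tangents are the circles through $P$ that touch $c$. In a plane of even order the tangents to an oval are concurrent. Hence these $s$ circles are parallel, that is, they touch one another at $P$.

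At each point of $c$ there are $s-1$ circles touching $c$, so there are $s^2-1$ in all. Let $c'$ be one of them. At the point $c\cap c'$, the circle $c'$ touches $s-2$ of the others. At each of its remaining $s$ points it touches $s-1$ of the others, by the first paragraph. This accounts for $s-2+s(s-1)=s^2-2$ distinct circles, which is all of the others. So the relation is transitive, its classes have size $s^2$, and there are $s$ classes.

Two distinct circles in the same class have exactly one common point. So two distinct extended words agree in at most two positions. As there are $s^3$ words, they form an $(s+2,s)$-code.
\end{proof}

Now let $\C$ be any $(s+2,s)$-code and let $P\in\Omega_i$. A circle through $P$ has $s+1$ further points, each lying on $s-1$ other circles through $P$. This gives all $s^2-1$ other circles through $P$, so any two circles through $P$ meet in exactly one further point.

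We therefore obtain a projective plane $\Pi_P$ of order $s$. Its points are the points outside $\Omega_i$ and one new point $W$. Its lines are the circles through $P$, with $P$ removed, and the sets $\Omega_j\cup\{W\}$ for $j\neq i$. If $\C$ comes from a Laguerre plane by Lemma~\ref{extend} and $P$ is a point of that plane, then $\Pi_P$ is the projective completion of the derived plane at $P$, with the new generator giving the line at infinity.

\subsection{Charts}

\begin{definition}
Let $P\in\Omega_i$ be a point of an $(s+2,s)$-code. A \emph{chart at $P$} is a family of bijections $\varphi_j:\Omega_j\to\F_s$, $j\neq i$, under which the circles through $P$ form a two-dimensional affine subspace of $\F_s^{J\setminus\{i\}}$.
\end{definition}

If $\Pi_P$ is Desarguesian, there is a chart at $P$. To see this, take $W=(0,0,1)$, write the points of $\Omega_j$ as $(x_j,y_j,z)$ with $(x_j,y_j)$ fixed, and label each by $z$. The lines missing $W$ then become the words $(ux_j+vy_j)_j$ with $u,v\in\F_s$.

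A chart remains a chart if we compose each $\varphi_j$ with its own affine bijection $x\mapsto ax+b$. It also remains a chart if we compose all the $\varphi_j$ with one automorphism of $\F_s$.

Let $P\in\Omega_i$ and $R\in\Omega_m$ with $i\neq m$, and let $j,k\notin\{i,m\}$. Define
\[
[PR]_{jk}:\Omega_j\to\Omega_k,\qquad c_j\mapsto c_k\quad\text{for each circle $c$ through $P$ and $R$}.
\]
This is a bijection, it is symmetric in $P$ and $R$, and it is the identity when $j=k$.

\begin{lemma}\label{affine}
In any chart at $P$, the map $[PR]_{jk}$ has the form $x\mapsto ax+b$.
\end{lemma}

\begin{proof}
The circles through $P$ form an affine plane on which the coordinate in position $m$ is a non-constant affine function. So the circles through both $P$ and $R$ form an affine line. The coordinates in positions $j$ and $k$ are bijective affine functions on this line.
\end{proof}

\section{Comparing the derived planes}\label{compare}

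Throughout this section $\C$ is an $(s+2,s)$-code with $s=2^h\geq4$, and a chart $\varphi^P$ has been chosen at every point $P$ of $\Omega_1\cup\Omega_2\cup\Omega_3$.

For such a point $P$ and for $j\in J'$, let $A_j(P)$ be the group of permutations of $\Omega_j$ which have the form $x\mapsto ax+b$ in the chart $\varphi^P$. For $o\in\Omega_j$, let $D_P(o)$ be the stabiliser of $o$ in $A_j(P)$. This is a cyclic group of order $s-1$ acting regularly on $\Omega_j\setminus\{o\}$.

\subsection{A triple factorisation}

\begin{lemma}\label{triple}
Let $c$ be a circle, let $j\in J'$, and put $P=c_1$, $R=c_2$, $S=c_3$, $o=c_j$. Write $D_P,D_R,D_S$ for $D_P(o),D_R(o),D_S(o)$, and let $G$ be the group they generate. Then
\[
G=D_RD_P=D_RD_S=D_PD_S .
\]
\end{lemma}

\begin{proof}
For $k\in J'$, consider the three bijections from $\Omega_j$ to $\Omega_k$
\[
\alpha_k=[RS]_{jk},\qquad\beta_k=[SP]_{jk},\qquad\gamma_k=[PR]_{jk}.
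\]
Each sends $o$ to $c_k$. Composing from right to left, put
\[
X_k=\gamma_k^{-1}\beta_k,\qquad Y_k=\alpha_k^{-1}\gamma_k,\qquad Z_k=\beta_k^{-1}\alpha_k .
\]
By Lemma~\ref{affine}, both $\beta_k$ and $\gamma_k$ are affine in the chart at $P$, so $X_k\in D_P$. In the same way $Y_k\in D_R$ and $Z_k\in D_S$. Moreover,
\begin{equation}\label{yxz}
Y_kX_kZ_k=1 .
\end{equation}

We claim that the $X_k$ are distinct. Suppose $X_k=X_l$ with $k\neq l$. Choose $x\in\Omega_j\setminus\{o\}$ and let $y=X_k(x)=X_l(x)$. Let $d$ be the circle through $S,P,x$ and let $d'$ be the circle through $P,R,y$. Then
\[
d_k=\beta_k(x)=\gamma_k(y)=d'_k,
\]
and likewise $d_l=d'_l$. The two circles also share $P$, so $d=d'$. This circle contains $P,R,S$, so it is $c$. Hence $x=o$, a contradiction.

Since $|J'|=s-1=|D_P|$, it follows that $X_k$ runs through the whole of $D_P$ as $k$ runs through $J'$. By symmetry, $Y_k$ runs through $D_R$ and $Z_k$ runs through $D_S$. By \eqref{yxz}, any two of the three groups therefore generate $G$.

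Equation \eqref{yxz} also gives $D_RX_k=D_RZ_k^{-1}$. Taking the union over $k$, we get $D_RD_P=D_RD_S$. This subset of $G$ contains the identity, and it is invariant under right multiplication by both $D_P$ and $D_S$. So it equals $G$. The same argument applied to $X_kZ_kY_k=1$ gives $D_PD_S=G$.
\end{proof}

\begin{lemma}\label{centre}
Let $P\in\Omega_1$, $R\in\Omega_2$, $j\in J'$ and $o\in\Omega_j$. Then the cyclic groups $D_P(o)$ and $D_R(o)$ have the same subgroup of order $\rho$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{triple} to the circle through $P,R,o$. By Result~\ref{kegel}, the group $G$ is nilpotent, so it is the direct product of its Sylow subgroups. Each non-trivial Sylow subgroup has a non-trivial centre, and $s-1$ divides $|G|$. Hence $\rho$ divides the order of the centre of $G$.

The group $G$ acts faithfully on $\Omega_j\setminus\{o\}$. A regular abelian permutation group is its own centraliser in the symmetric group. So the centre of $G$ lies in both $D_P(o)$ and $D_R(o)$. In particular it is cyclic, and it has a subgroup of order $\rho$.
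\end{proof}

\subsection{The field on a generator}

Lemma~\ref{centre} says that two derived planes share a few dilatations about each point $o$. We now let $o$ vary, and recover first the addition and then the multiplication.

\begin{lemma}\label{field}
Let $P$ and $R$ lie on two different generators among $\Omega_1,\Omega_2,\Omega_3$. Then there are an automorphism $\sigma$ of $\F_s$, and elements $a_j\in\F_s^*$ and $b_j\in\F_s$, such that
\[
\varphi^R_j(x)=a_j\,\varphi^P_j(x)^\sigma+b_j\qquad\text{for all } j\in J' \text{ and } x\in\Omega_j .
\]
\end{lemma}

\begin{proof}
We may assume $P\in\Omega_1$ and $R\in\Omega_2$. Fix $j\in J'$. For $o\in\Omega_j$, let $B(o)$ be the common subgroup of order $\rho$ given by Lemma~\ref{centre}. Let $M$ be the group generated by all the $B(o)$.

In the chart $\varphi^P$, the groups $B(o)$ contain every map $x\mapsto\lambda x+b$ with $\lambda^\rho=1$ and $\lambda\neq1$, because such a map has a fixed point. Since $\rho>1$, every translation is a product of two such maps. Hence, in this chart,
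\[
M=\{x\mapsto\lambda x+b : \lambda^\rho=1,\ b\in\F_s\}.
\]
As $\rho$ is odd and $s$ is even, the translations are exactly the elements of $M$ of order at most two. The same holds in the chart $\varphi^R$. So the two charts have the same group of translations of $\Omega_j$.

Fix $o\in\Omega_j$, and add constants to $\varphi_j^P$ and $\varphi_j^R$ so that both label $o$ by $0$. The two labellings now define the same addition on $\Omega_j$. In the endomorphism ring of this additive group, the sets
\[
K_P=D_P(o)\cup\{0\}\quad\text{and}\quad K_R=D_R(o)\cup\{0\}
\]
are fields of order $s$. Their intersection is a field containing $B(o)$. If its order is $2^e$, then $\rho$ divides $2^e-1$, so $e=h$ by \eqref{rho}. Thus $K_P=K_R$. Call this field $K$.

Choose $u\in\Omega_j\setminus\{o\}$, and scale both labellings so that $u$ has label $1$. Then $\kappa\mapsto\varphi_j^P(\kappa u)$ and $\kappa\mapsto\varphi^R_j(\kappa u)$ are both field isomorphisms from $K$ to $\F_s$. They differ by an automorphism $\sigma_j$ of $\F_s$. Undoing the normalisations gives the required formula, with $\sigma_j$ in place of $\sigma$.

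Finally, for $j,k\in J'$ the bijection $[PR]_{jk}$ is affine both in the chart at $P$ and in the chart at $R$, by Lemma~\ref{affine}. This forces $\sigma_j=\sigma_k$.
\end{proof}

\section{Characterising ovoidal Laguerre planes}\label{char}

\subsection{From charts to a linear code}

\begin{theorem}\label{linear}
Let $\C$ be an $(s+2,s)$-code, $s=2^h\geq4$, with a chart at every point of $\Omega_1\cup\Omega_2\cup\Omega_3$. Let $\varphi$ be a chart at a point $P_0\in\Omega_1$. Label $\Omega_j$ by $\varphi_j$ for $j\in J'$. Then $\Omega_1,\Omega_2,\Omega_3$ can be labelled by $\F_s$ so that $\C$ is a three-dimensional affine subspace of $\F_s^J$. In particular, $\C$ is linear.
\end{theorem}

\begin{proof}
Take $\varphi^{P_0}=\varphi$. By Lemma~\ref{field}, we can alter the chart at each $R\in\Omega_2\cup\Omega_3$, by a field automorphism and affine maps, so that $\varphi^R_j=\varphi_j$ for all $j\in J'$. Comparing with a point of $\Omega_2$, we can then do the same at each point of $\Omega_1$.

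Since $|J'|=s-1\geq3$, a circle is determined by its entries in $J'$. So we may regard $\C$ as a set of $s^3$ points of the affine space $\F_s^{J'}$. For each $P\in\Omega_1\cup\Omega_2\cup\Omega_3$, the circles through $P$ form an affine plane $\pi_P$ in this space.

Let $P\in\Omega_1$, $R\in\Omega_2$ and $S\in\Omega_3$. Any two of $\pi_P,\pi_R,\pi_S$ have exactly $s$ common points, so they meet in a line. All three have exactly one common point.

Fix $R$ and $S$, and let $U$ be the three-dimensional affine space spanned by $\pi_R$ and $\pi_S$. For every $P\in\Omega_1$, the plane $\pi_P$ is spanned by the two distinct lines $\pi_P\cap\pi_R$ and $\pi_P\cap\pi_S$. So $\pi_P\subseteq U$. These planes cover $\C$, and $|\C|=s^3=|U|$. Hence $\C=U$.

For $i\in\{1,2,3\}$, the $s$ planes $\pi_P$ with $P\in\Omega_i$ partition $U$. They are therefore parallel, and are the level sets of an affine function on $U$. Label each $P\in\Omega_i$ by the value of this function on $\pi_P$. Now every coordinate is an affine function on $U$, which proves the first assertion. Adding constants to the labels so that one circle becomes the zero word gives the second.
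\end{proof}

\subsection{Proof of Theorem~\ref{main}}

In an ovoidal Laguerre plane, projection from any point of the cone other than the vertex identifies the derived plane at that point with ${\rm AG}(2,s)$.

Conversely, suppose that a Laguerre plane of even order $s$ has Desarguesian derived planes at all points of three generators. Then $s$ is a power of $2$. If $s=2$, the code is $\F_2^3$, which is linear. If $s\geq4$, extend the plane to an $(s+2,s)$-code by Lemma~\ref{extend}. At each point $P$ of the three generators, $\Pi_P$ is Desarguesian, so there is a chart at $P$. By Theorem~\ref{linear} the extended code is linear. Deleting the new generator, we see that the Laguerre plane is linear, and so ovoidal.\hfill$\square$

\subsection{Proof of Theorem~\ref{pseudo}}

If $\O$ is elementary, then each $V/E_i$ is a two-dimensional $\F_s$-space whose one-dimensional subspaces form the induced spread. So every induced spread is regular.

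Conversely, suppose that $E_1,E_2,E_3$ induce regular spreads. The case $n=1$ is trivial, so assume $s=q^n\geq4$. Let $\{E_j:j\in J\}=\O\cup\{E_\infty\}$, as in Result~\ref{tangent}. Let $\Omega_j$ be the $\F_q$-dual space $E_j^*$, and put
\[
\C=\{(f|_{E_j})_{j\in J} : f\in V^*\}.
\]
Any three of the $E_j$ have direct sum $V$, so $\C$ is an $(s+2,s)$-code.

Let $i\in\{1,2,3\}$. The space $V/E_i$ has an $\F_s$-structure in which the image of each $E_j$, $j\neq i$, is one-dimensional. Transport this structure to $E_j$. The rule $(\lambda f)(x)=f(\lambda x)$ makes $(V/E_i)^*$ a two-dimensional $\F_s$-space and each $E_j^*$ a one-dimensional $\F_s$-space, and the restriction maps are $\F_s$-linear. The circles through $0\in\Omega_i$ are exactly the elements of $(V/E_i)^*$. So choosing a basis of each $E_j^*$ gives a chart at $0\in\Omega_i$ whose labellings are $\F_q$-linear. Adding a fixed element of $V^*$ permutes the circles, so there is a chart at every point of $\Omega_i$.

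Apply Theorem~\ref{linear} with the $\F_q$-linear chart $\varphi$ at $0\in\Omega_1$. The resulting map $V^*\to\F_s^{J'}$ is $\F_q$-linear and injective. Its image is an affine $\F_s$-subspace containing $0$, and so is an $\F_s$-subspace. This extends the scalars of $V^*$ to $\F_s$.

For each $j$, the annihilator of $E_j$ is the set of circles through $0\in\Omega_j$. It is a level set of an affine function and it contains $0$, so it is an $\F_s$-subspace. Dualising, we obtain an $\F_s$-structure on $V$ in which every $E_j$ is an $\F_s$-subspace. Hence $\O$ is elementary.\hfill$\square$

\subsection{Proof of Corollary~\ref{benz}}

In each of the three geometries of plane sections, the derived planes are Desarguesian, by projection. For the converse we use the following.
\begin{itemize}
\item An inversive plane of even order arises from an ovoid \cite{Dem}. One of odd order with a Desarguesian derived plane arises from an elliptic quadric \cite{Thas94}.
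\item A Minkowski plane arises from a hyperbolic quadric if its order is even \cite{Heise}, or if its order is odd and it has a Desarguesian derived plane \cite{CK}.
\item Laguerre planes of odd order are covered by Result~\ref{odd}, and those of even order by Theorem~\ref{main}.\hfill$\square$
\end{itemize}

\section{Pseudo-ovals on a quadric of $\PG(5,q)$}\label{quad}

In this section $q$ is odd and $n=2$.

\subsection{Special sets}

Let $H(3,q^2)$ be the surface defined by a non-degenerate Hermitian form $\langle\ ,\ \rangle$ on $\F_{q^2}^4$, linear in the first variable. A \emph{special set} is a set $\K$ of $q^2+1$ pairwise non-orthogonal points of $H(3,q^2)$ such that no point of $H(3,q^2)$ is orthogonal to three points of $\K$.

\begin{lemma}\label{segre}
The points of a special set $\K$ have representing vectors such that $\langle u,v\rangle\in\F_q$ for all $u,v\in\K$.
\end{lemma}

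\begin{proof}
Start with any representing vectors, and let $u,v\in\K$ be distinct. The line $u^\perp\cap v^\perp$ contains a point $y$ of the surface.

For $\lambda\in\F_{q^2}$, the point $y+\lambda v$ lies on the surface and is orthogonal to $v$. So it is orthogonal to at most one other point of $\K$. It is orthogonal to $w\neq v$ exactly when $\lambda^q=-\langle w,y\rangle/\langle w,v\rangle$. Hence the map
\[
w\mapsto\frac{\langle w,y\rangle}{\langle w,v\rangle}
\]
is injective on $\K\setminus\{v\}$, and so is a bijection onto $\F_{q^2}$. It sends $u$ to $0$. Multiplying the other values gives
\[
\prod_{w\neq u,v}\langle w,y\rangle=-\prod_{w\neq u,v}\langle w,v\rangle .
\]
The left side is unchanged when $u$ and $v$ are interchanged. So $\prod_{w\neq u,v}\langle w,u\rangle=\prod_{w\neq u,v}\langle w,v\rangle$. Writing $p_v=\prod_{w\neq v}\langle w,v\rangle$, this becomes
\begin{equation}\label{cob}
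\frac{\langle u,v\rangle}{\langle v,u\rangle}=\frac{p_v}{p_u}.
\end{equation}

Since $\langle v,u\rangle=\langle u,v\rangle^q$, each ratio $p_u/p_v$ is a $(q-1)$th power in $\F_{q^2}$. Fix $u_0\in\K$, and for each $v\in\K$ choose $\lambda_v$ with $\lambda_v^{q-1}=p_{u_0}/p_v$. By \eqref{cob},
\[
\frac{\langle\lambda_uu,\lambda_vv\rangle}{\langle\lambda_vv,\lambda_uu\rangle}
=\frac{\lambda_v^{q-1}p_v}{\lambda_u^{q-1}p_u}=1 .
\]
So $\langle\lambda_uu,\lambda_vv\rangle$ equals its own $q$th power.
\end{proof}

\begin{theorem}\label{special}
Every special set of $H(3,q^2)$, $q$ odd, is an elliptic quadric of a Baer subgeometry $\PG(3,q)$. Any two special sets are equivalent under the unitary group.
\end{theorem}

\begin{proof}
Choose representing vectors as in Lemma~\ref{segre}, and let $U$ be their span. A point of $U\cap U^\perp$ would lie on the surface and be orthogonal to all of $\K$. So $U$ is non-degenerate.

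Take a basis of $U$ from among the chosen vectors. Its Gram matrix is invertible and has entries in $\F_q$. Each $w\in\K$ has inner products in $\F_q$ with the basis vectors, so its coordinates lie in $\F_q$. Thus $\K$ lies in the $\F_q$-span $U_0$ of the basis, and the form restricts to a non-degenerate symmetric bilinear form on $U_0$.

The quadric of this form contains $q^2+1$ pairwise non-orthogonal points. If $\dim U_0\leq3$, or if the quadric is hyperbolic, there are at most $q+1$ such points. So $\dim U_0=4$, the quadric is elliptic, and $\K$ consists of all its points.

Any two elliptic forms on $\F_q^4$ are isometric, and an isometry between two such spaces $U_0$ extends to a unitary map of $\F_{q^2}^4$.
\end{proof}

\subsection{Singular quadrics}

\begin{lemma}\label{singular}
A pseudo-oval of $\PG(5,q)$, $q$ odd, does not lie on a singular quadric.
\end{lemma}

\begin{proof}
Suppose it does. Factor out the radical to obtain a non-degenerate quadratic space of dimension $r$, with $1\leq r\leq5$. The images of the $q^2+1$ elements are totally singular subspaces. Any three of them span, so each hyperplane contains at most two.

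\emph{Case $r\leq4$.} If $r=4$ and the form is elliptic, the images have dimension at most one, and three of them cannot span. Otherwise there are at most $q+1$ hyperplanes such that every totally singular subspace lies in one of them. For a hyperbolic quadric, these are obtained by pairing off the lines of the two reguli. Hence $q^2+1\leq2(q+1)$, which is false for $q\geq3$.

\emph{Case $r=5$.} The radical is a point $x$, and the images lie on $Q(4,q)$. This quadric has $q^2(q^2+1)/2$ hyperbolic hyperplane sections. Each of its lines lies in $q^2$ of them, and each of its points lies in $q^2(q+1)/2$ of them. There are at most $q^2(q^2+1)$ incidences between images and hyperbolic sections.

If $x$ lies in an element of the pseudo-oval, then one image is a point and the other $q^2$ are lines. The number of incidences is then $q^4+q^2(q+1)/2$, which is too large.

So all the images are lines, and every hyperbolic section contains exactly two of them. The number of hyperbolic sections equals the number of pairs of images. Two disjoint lines lie in one hyperbolic section, and two intersecting lines lie in $q$ of them. Hence the images are pairwise disjoint.

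However, by Result~\ref{tangent} there is an index $i$ with $x\notin T_i$. Since $E_i$ induces a spread, $x\in E_i+E_j$ for some $j\neq i$. Then the images of $E_i$ and $E_j$ meet, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{quadric}}

We first show that a pseudo-conic lies on non-singular quadrics of both types. Let $\rm Tr$ be the trace from $\F_{q^2}$ to $\F_q$. For $\delta\neq0$, the form ${\rm Tr}(\delta(XZ-Y^2))$ on $\F_{q^2}^3$ vanishes on the Bose representation of the conic $XZ=Y^2$. It is the orthogonal sum of a four-dimensional hyperbolic form and $-{\rm Tr}(\delta Y^2)$. Fix $\varepsilon\neq0$ with ${\rm Tr}(\varepsilon)=0$. Every element of $\F_q$ is a square in $\F_{q^2}$, so ${\rm Tr}(\delta Y^2)$ has a non-trivial zero exactly when $\delta/\varepsilon$ is a square. Hence both types occur.

By Lemma~\ref{singular}, it remains to show that on a non-singular quadric of either type, all pseudo-ovals are equivalent under collineations of $\PG(5,q)$.

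\emph{The elliptic case.} The generalised quadrangle $Q^-(5,q)$ is dual to $H(3,q^2)$, and its automorphisms are induced by collineations of $\PG(5,q)$, see \cite{PT}. The lines of a pseudo-oval are pairwise disjoint. No line meets three of them, since those three would then lie in a hyperplane. So under the duality a pseudo-oval becomes a special set, and Theorem~\ref{special} applies.

\emph{The hyperbolic case.} By the Klein correspondence, each element $E_j$ is the pencil of lines of $\PG(3,q)$ through a point $x_j$ in a plane $\tau_j$. A line $\ell$ of $\PG(3,q)$ determines a tangent hyperplane of the Klein quadric. This hyperplane contains $E_j$ exactly when $x_j\in\ell$ or $\ell\subset\tau_j$. So for each $\ell$ this happens for at most two indices $j$.

The pencils are disjoint, so the $q^2+1$ points $x_j$ are distinct, and no three of them are collinear. By the theorem of Barlotti and Panella (see \cite{Hirsch}), they form an elliptic quadric. If $\tau_j$ were not its tangent plane at $x_j$, then $\tau_j$ would contain two further points $x_k$ and $x_l$. The line $x_kx_l$ would then satisfy the condition for the three indices $j,k,l$, which is impossible. So the pseudo-oval consists of the tangent pencils of an elliptic quadric of $\PG(3,q)$, and is unique up to collineation.\hfill$\square$

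\section{Conclusion}\label{concl}

Theorem~\ref{main} shows that a non-ovoidal Laguerre plane of even order, if one exists, has a non-Desarguesian derived plane on all but at most two of its generators. With Result~\ref{odd}, it follows that a non-linear MDS code with $s^3$ words of length $s+1$ can exist only if there is a non-Desarguesian projective plane of order $s$.

We have not proved the exact even analogue of Result~\ref{odd}, in which a single Desarguesian derived plane is assumed. We conjecture that it holds. Our method needs three generators, because Lemma~\ref{triple} needs all three families of projectivities to be groups. It also needs the full length $s+2$, in order that these families exhaust the groups. So it does not apply to shorter codes, where large non-elementary examples are known \cite{PS}. In odd order, Theorem~\ref{quadric} reduces the classification of the pseudo-ovals of $\PG(5,q)$ to showing that each of them lies on a quadric.

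\end{document}
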